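\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\OR}{OR}

\title[Low-rank matrices with many prescribed values]{Low-rank matrices with arbitrarily many\\ prescribed off-diagonal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(r,L)$ be the largest order of a matrix of rank at most $r$ with zero diagonal and off-diagonal entries in $L$. We construct such matrices of order $r^{d-o(1)}$, for every $d$ and over every field, whenever $L$ satisfies two interpolation conditions. Over $\Q$ the first condition is necessary, and the second says that $L$ is a test set for integer-valued polynomials of degree $d-2$. It follows that $N(r,L)=r^{k-1+o(1)}$ for a positive proportion of the $k$-element sets of integers, and that for almost all of them the exponent has order $k/\log k$. The best general lower bound, due to Bukh, was quadratic. We also show that every $k$-element subset of $\F_p^\times$ has an integer lift of exponent $k$. The proof builds low-degree polynomials on the Boolean cube from triangulated spheres, and cancels their unwanted values in pairs.
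\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a finite nonempty set $L\subseteq K\setminus\{0\}$. An \emph{$L$-matrix} is a square matrix with zero diagonal and all other entries in $L$. Let $N_K(r,L)$ denote the largest order of an $L$-matrix of rank at most $r$. Bukh~\cite{bukh} introduced this function to isolate the rank argument behind the Frankl--Wilson theorem and the bounds for few-distance sets. That argument gives $N_K(r,L)=O(r^{|L|})$, and over $\Q$ it can often be improved by reduction modulo a prime. Bukh points out that no other asymptotic upper bounds are known. The basic question is whether these bounds can be attained.

For $L\subseteq\Z$, Bukh proved that $N_\Q(r,L)$ is either $O(r)$ or $\Omega(r^2)$, and determined which case occurs \cite[Theorem~3]{bukh}. Rakhmonov and Yip~\cite{RY} attained the exponent $3$ for every three-element subset of $\F_p^\times$. When $2$ is a primitive root modulo $p$, they also attained it over $\Q$ for certain integer lifts of these sets. Larger exponents have been known for special sets, such as arithmetic progressions and sets arising from designs and finite geometries; see~\cite{DEF}. We give a construction for every exponent that needs no structure of this kind.

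Say that an integer $z$ is \emph{$d$-interpolated} by $L\subseteq\Z$ if there are integers $c_\alpha$ such that
\begin{equation}\label{eq:interp}
P(z)=\sum_{\alpha\in L}c_\alpha P(\alpha)\qquad\text{for all }P\in\Q[x]\text{ of degree less than }d.
\end{equation}
For $z=0$ and $d=2$ this is Bukh's primitive linear relation. Call $L$ \emph{$d$-complete} if it $d$-interpolates every integer; these are the $(d-1)$-universal sets of Petrov and Volkov~\cite{PV}. Put
\[
d(L)\coloneqq\max\{d:0\text{ is $d$-interpolated by }L\},\qquad
u(L)\coloneqq\max\{d:L\text{ is $d$-complete}\}.
\]
Then $1\le u(L)\le d(L)\le|L|$. The polynomial method gives
\begin{equation}\label{eq:upper}
N_\Q(r,L)\le\binom{r+d(L)}{d(L)};
\end{equation}
the proof is recalled in Appendix~\ref{sec:upper}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $L\subseteq\Z\setminus\{0\}$ be finite and nonempty, and let $e\coloneqq\min\{d(L),u(L)+1\}$. For every $n\ge1$ there is a symmetric $n\times n$ $L$-matrix of rational rank at most $n^{1/e+o(1)}$. In particular, if $d(L)\le u(L)+1$, then
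\[
N_\Q(r,L)=r^{d(L)+o(1)}.
\]
\end{thm}

For example, $L=\{2,4,5,6\}$ contains three consecutive integers, so $u(L)\ge3$. The coefficients $5,-15,16,-5$ show that $d(L)=4$. Thus $N_\Q(r,L)=r^{4+o(1)}$. The theorem also applies to typical sets.

\begin{cor}\label{cor:typical}
Let $k\ge3$, and let $L$ be a uniformly random $k$-element subset of $\{1,\dots,X\}$.
\begin{enumerate}[label=\arabic*)]
\item For fixed $k$, the probability that $N_\Q(r,L)=r^{k-1+o(1)}$ stays bounded away from $0$ as $X\to\infty$.
\item With probability tending to $1$ as first $X\to\infty$ and then $k\to\infty$, we have
\[
r^{k/(13\log k)}\le N_\Q(r,L)\le r^{2k/\log k}\qquad\text{for all large }r.
\]
\end{enumerate}
\end{cor}

The next corollary extends the two theorems of~\cite{RY} to sets of any size and to all primes, at the cost of a factor $n^{o(1)}$.

\begin{cor}\label{cor:lift}
Let $p$ be a prime and let $L\subseteq\F_p^\times$ have $k\ge1$ elements. There is a $k$-element set $L'\subseteq\Z$ with $L'\bmod p=L$ such that, for every $n$, some symmetric $n\times n$ $L'$-matrix has rational rank at most $n^{1/k+o(1)}$.
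\end{cor}

The construction works over any field. For an abelian group $A$, write the group ring $\Z[A]$ in the basis $t^a$ $(a\in A)$, and let $I$ be the ideal generated by the elements $1-t^a$. Say that $z\in A$ is \emph{$d$-interpolated} by $L\subseteq A$ if
\[
t^z-\sum_{\alpha\in L}c_\alpha t^\alpha\in I^d
\]
for some integers $c_\alpha$. Call $L$ \emph{$d$-complete in $A$} if this holds for every $z\in A$; every set is $0$-complete. For $A=\Z$, expansion at $t=1$ recovers~\eqref{eq:interp}. Hence the existence statement in Theorem~\ref{thm:main} is a special case of the following theorem.

\begin{thm}\label{thm:field}
Let $A$ be an additive subgroup of a field $K$, let $L\subseteq A\setminus\{0\}$ be finite and nonempty, and let $d\ge1$. Suppose that $L$ is $(d-1)$-complete in $A$ and $d$-interpolates $0$. Then for every $n\ge1$ there is a symmetric $n\times n$ $L$-matrix of rank at most $n^{1/d+o(1)}$.
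\end{thm}

\begin{remark}
We expect that $N_\Q(r,L)=r^{d(L)+o(1)}$ for every $L$, but we do not prove this when $d(L)\ge u(L)+2$. We also make no attempt to estimate the terms $o(1)$.
\end{remark}

\subsection*{Outline of the proof}
Section~\ref{sec:cube} reduces Theorem~\ref{thm:field} to finding a polynomial of degree about $n$ on $\{0,1\}^{dn}$ that takes a prescribed value at the origin and values in $L$ elsewhere. We find it by induction on $d$. Call a set a \emph{tile} if the current polynomial is constant on it and it is a union of sets of small degree, of total degree about $(d-1)n$. Completeness and the induction hypothesis allow us to correct the values on any tile.

Section~\ref{sec:weights} develops rules for recognizing such unions. In Section~\ref{sec:spheres} we use them to divide the cube into regions indexed by the facets of a colored triangulation of the $(d-1)$-sphere, which we can subdivide at will. In Section~\ref{sec:proof}, the interpolation identity lets us pair the facets with unwanted values, the two members of a pair having equal values and opposite orientations. We join the pairs by disjoint paths and turn the paths into tiles. The corollaries are proved in Section~\ref{sec:cor}.

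Several ideas come from other subjects. The shifts in Lemma~\ref{lem:code} are those of zigzag-decodable codes~\cite{SG}. Colored subdivisions are standard in the theory of wait-free computation~\cite{HS}, and Lemma~\ref{lem:split} imitates the pairwise communication of Afek and Gafni~\cite{AG}. Oppositely oriented facets were cancelled along paths by Casta\~neda and Rajsbaum~\cite{CR} and, using matchings, by Kozlov~\cite{kozlov}. We use none of the theorems of these papers.

\subsection*{Notation}
We write $[d]=\{1,\dots,d\}$, $\one_X$ for the indicator of $X$, and $\sqcup$ for a disjoint union. For a Boolean vector $y$, $\OR(y)$ is $0$ if $y=0$ and $1$ otherwise. A function $f\colon\{0,1\}^N\to A$ has \emph{degree at most $s$} if $f(x)=\sum_{|S|\le s}a_S\prod_{i\in S}x_i$ with $a_S\in A$. The degree of a subset of the cube is the degree of its indicator, taken over $\Z$.

\section{From polynomials to matrices}\label{sec:cube}

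Let $L$ be a finite nonempty subset of an abelian group $A$. Call $z\in A$ \emph{$d$-reachable} if for every $\eps>0$ there are $N\ge1$ and a function $f\colon\{0,1\}^N\to A$ of degree at most $(1/d+\eps)N$ with
\[
f(0)=z,\qquad f(x)\in L\quad(x\ne0).
\]

\begin{thm}\label{thm:reach}
Let $d\ge1$. If $L$ is $(d-1)$-complete in $A$ and $d$-interpolates $z$, then $z$ is $d$-reachable.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:field}, assuming Theorem~\ref{thm:reach}]
Take $f$ as above with $z=0$, of degree $s\le(1/d+\eps)N$. Put $Q=\lceil n^{1/N}\rceil$ and define
\[
\M_{x,y}\coloneqq f\bigl(\one_{\{x_1\ne y_1\}},\dots,\one_{\{x_N\ne y_N\}}\bigr)\qquad(x,y\in[Q]^N).
\]
This is a symmetric $L$-matrix of order at least $n$. Each monomial of $f$ contributes a matrix with at most $Q^s$ distinct rows. Hence $\rk\M\le2^NQ^s=O_\eps(n^{1/d+\eps})$. Taking a principal submatrix of order $n$ and letting $\eps\to0$ proves Theorem~\ref{thm:field}. Theorem~\ref{thm:main} follows from it and~\eqref{eq:upper}.
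\end{proof}

\section{Weights of sets}\label{sec:weights}

Fix $d$ and let $n\to\infty$. Until the end of Section~\ref{sec:proof}, a \emph{set} is a sequence of subsets of $\{0,1\}^{dn}\setminus\{0\}$, one for each $n$, and functions on $\{0,1\}^{dn}$ are sequences too. Degrees are now measured in units of $n$: ``degree $a$'' means degree at most $(a+o(1))n$. A set has \emph{weight $a$} if it is a union of subsets whose degrees are uniformly $o(n)$ and add up to at most $(a+o(1))n$. Thus weights, like degrees, are upper bounds.

We use the following facts throughout.
\begin{enumerate}[label=(W\arabic*)]
\item A set of weight $a$ has degree $a$. For fixed $m$ it is a union of $m$ sets of weight $a/m$, as one sees by grouping its subsets.
\item To construct finitely many sets or functions with prescribed pointwise relations, degrees and weights, it suffices to do so with an error $\eps$ in the degrees and weights, for each fixed $\eps>0$. This is a diagonal argument. Likewise, a set has weight $a$ if, for every $\eps>0$, it is a finite union of sets of degree $\eps$ whose degrees add up to at most $a+\eps$.
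\item A disjoint union of finitely many sets of weight $a$ has weight $a$. Indeed, write each as a union of $m$ sets of degree $a/m$. The union of the $i$th parts is disjoint, so it has degree $a/m$.
\item Suppose that a decision tree queries membership in given sets, and that a query costs the degree of the set queried. If every branch costs at most $a$, then the accepted points form a set of degree $a$.
\end{enumerate}

Weights are useful for the following reason.

\begin{lemma}\label{lem:insert}
Let $B$ have weight $k$ and let $\beta$ be $k$-reachable. There is an $A$-valued function $g$ of degree $1$ that vanishes outside $B$ and satisfies $\beta+g(x)\in L$ for $x\in B$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
Let $h$ be a function of $N$ variables, of degree at most $(1/k+\eps)N$, as in the definition of reachability. Write $B=B_1\cup\dots\cup B_N$ with each $B_i$ of degree $k/N$. Then $h(\one_{B_1},\dots,\one_{B_N})-\beta$ has the required values and degree $1+k\eps$. Apply (W2).
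\end{proof}

\subsection{A low-degree erasure code}

For $y,y'\in\{0,1\}^m$ define
\begin{equation}\label{eq:u}
\varphi(y,y')\coloneqq\bigvee_{i\le j}y_iy'_j,\qquad \varphi'(y,y')\coloneqq\bigvee_{i>j}y_iy'_j.
\end{equation}
Then $\varphi\vee\varphi'=\OR(y)\OR(y')$. Either of $\varphi,\varphi'$ can be evaluated together with either of $\OR(y),\OR(y')$ by adaptively reading at most $m+1$ variables. For instance, to find $\varphi$ and $\OR(y)$, read $y_1,y_2,\dots$ up to the first $1$, say $y_i$, and then read $y'_i,\dots,y'_m$. To find $\varphi$ and $\OR(y')$, read $y'_m,y'_{m-1},\dots$ up to the first $1$, say $y'_j$, and then read $y_1,\dots,y_j$. The function $\varphi'$ is treated in the same way.

A \emph{circuit} is a finite acyclic directed graph. Its sources are called \emph{inputs} and its other nodes \emph{gates}. A gate \emph{reads} its in-neighbors.

\begin{lemma}\label{lem:gates}
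For every circuit with $N$ inputs and every $\eps>0$, there are $b\ge1$ and Boolean polynomials $h_v$ on $(\{0,1\}^b)^N$, one for each node and each of degree at most $(1+\eps)b$, with the following properties. The $i$th input is the $\OR$ of the $i$th block. A gate equals $0$ if all the nodes it reads equal $0$, and it equals $1$ if exactly one of them equals $1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
Replacing gates by binary trees, we may assume that every gate reads two nodes. The polynomial
\[
\chi(y,y')\coloneqq\OR(y)+\OR(y')-\varphi(y,y')-\varphi'(y,y')
\]
is Boolean and has degree at most $m+1$. It equals $0$ if $y=y'=0$, and $1$ if exactly one of $y,y'$ is nonzero.

Start with $b=1$ and add the gates one at a time. To add a gate reading $v$ and $v'$, take $m$ copies of the current polynomials on disjoint variables. Replace each old node by the $\OR$ of its copies, which preserves its properties. Define the new gate by applying $\chi$ to the vectors of copies of $h_v$ and $h_{v'}$. This multiplies $b$ by $m$ and the degree bound by at most $m+1$. Take $m$ large.
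\end{proof}

Suppose that a set $H_v$ is attached to each node. A gate $v$ \emph{fails} at a point $x$ if $x\notin H_v$ although $x\in H_w$ for some node $w$ that it reads.

\begin{lemma}\label{lem:code}
Let $X$ have weight $a$. For every circuit with $N$ inputs there are sets $H_v$ of degree $a/N$ such that the inputs have union $X$, each gate is contained in the union of the nodes it reads, and at every point:
\begin{enumerate}[label=\arabic*)]
\item fewer than $N$ gates fail;
\item for each nonempty set $R$ of nodes, fewer than $|R|$ of the gates that read exactly $R$ fail.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let the circuit have $V$ nodes. Give its edges distinct powers $s_{wv}$ of $V+1$ as \emph{shifts}. The shifts satisfy no nontrivial integer relation with coefficients of absolute value at most $V$. Let $s$ be their sum, and let $T$ be large.

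Form a new circuit. Its inputs are the pairs $(i,j)$, where $i$ is an old input and $1\le j\le T$. For an old gate $v$, it has a gate $(v,j)$ whenever some $(w,j-s_{wv})$ is a node, and this gate reads all such nodes. Always $j\le T+s$. Apply Lemma~\ref{lem:gates} to the new circuit. Write $X$ as a union of $NTb$ sets of degree $a/(NTb)$, and substitute their indicators for the variables. Let $H_v$ be the set where some $h_{(v,j)}$ equals $1$. Its degree is $(1+s/T)(1+\eps)a/N$, which suffices by (W2). The assertions about unions are clear.

Fix a point $x\in X$. Call $v$ \emph{active} if $x\in H_v$, and then let $\tau_v$ be the least $j$ with $h_{(v,j)}(x)=1$. Suppose that the gate $v$ reads an active node, and consider the minimum of $\tau_w+s_{wv}$ over the active nodes $w$ that it reads. If the minimum is attained once, then $v$ is active and $\tau_v$ equals this minimum. Otherwise call $v$ \emph{tied}. Every failing gate is tied.

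Call the active inputs and the active tied gates \emph{roots}. Following unique minima backwards, we can write each $\tau_w$ as $\tau_\rho$ plus a sum of distinct shifts on edges entering untied gates, where $\rho$ is a root. For each tied gate $v$, choose two nodes $w,w'$ attaining the minimum and join their roots by an edge. This edge expresses the difference of the two root times as a combination of shifts with coefficients in $\{0,\pm1\}$. The shift $s_{wv}$ occurs in this expression and in no other. A cycle, including a loop, would therefore give a forbidden relation among the shifts. Hence the graph is a forest, and there are fewer tied gates than roots. Removing the active tied gates from both counts proves~1).

For~2), use the same argument with the active nodes of $R$ as roots, and with one edge for each failing gate that reads exactly $R$.
\end{proof}

A \emph{list} for $X$ is a sequence of $N$ gates, each reading all $N$ inputs. Suppose that a circuit contains several lists. At a point of $X$, fewer than $N$ of their gates vanish in total. In particular, every list contains a gate that does not vanish.

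\subsection{Intersections and complements}

\begin{lemma}\label{lem:meet}
If $X$ and $X'$ have weights $a$ and $a'$, then $X\cap X'$ has weight $a+a'$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:meet}]
Take $M$ lists for $X$ and $M$ lists for $X'$, each of length $N$. The $\mu$th decision tree reads the $\mu$th list for $X$ until it finds a $1$, does the same for $X'$, and accepts if both searches succeed. It accepts only points of $X\cap X'$. At such a point, the costs of the $M$ trees add up to at most $(a+a')(1+M/N)$. Make each tree reject instead of exceeding the cost $(a+a')(1/M+1/N)$. The accepted sets still cover $X\cap X'$. Now take $N=M^2$, let $M\to\infty$, and use (W4) and (W2).
\end{proof}

The complement of a set of small weight cannot be handled directly. It can be handled after the set is shrunk.

\begin{lemma}\label{lem:shrink}
Let $X$ have weight $a$, and let $Z_1,\dots,Z_r$ have weights $b_1,\dots,b_r$. There is a set $Y\subseteq X$ such that
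\begin{enumerate}[label=\arabic*)]
\item $Y$ and $X\setminus Y$ have weight $a$, and $X\setminus Y\subseteq Z_1\cup\dots\cup Z_r$;
\item $Z_j\setminus Y$ has weight $a+b_j$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Choose integers $M\ll k\ll N'\ll N$, each large in terms of the previous ones, with $k^2\mid N$. Take $M$ lists of length $N'$ for each $Z_j$, and call their gates \emph{witnesses}. There are $W=rMN'$ witnesses. For $X$, apply Lemma~\ref{lem:code} to a circuit with $N$ inputs and the following gates:
\begin{itemize}
\item $M$ lists;
\item for each witness $w$, a \emph{row} of $N/k$ gates that read all the inputs;
\item for each $w$ and each $\mu\in[M]$, a sequence of $N/k$ \emph{probes}, each reading the whole row of $w$.
\end{itemize}
A row is \emph{silent} at $x$ if all its gates vanish at $x$. Let $G$ be the set of points that belong to some witness whose row is silent, and put $Y=X\setminus G$. Then $G\subseteq\bigcup_jZ_j$.

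Let $x\in X$. By Lemma~\ref{lem:code}, fewer than $k$ rows are silent at $x$. If a row is not silent, each of its vanishing probes fails, so fewer than $N/k$ of its probes vanish. If it is silent, all its probes vanish.

The \emph{$\mu$th search} decides whether $x\in G$ by going through the rows in order. For the row of $w$, it reads the $\mu$th sequence of probes, and passes to the next row as soon as it finds a $1$. After $N/k^2$ zeros it queries $w$, and passes to the next row if $x\notin w$. If it reads all $N/k$ probes and finds only zeros, it stops and reports that $x\in G$. If it gets past every row, it reports that $x\notin G$. Both reports are correct.

Let $z_\mu$ be the number of failing gates in the $\mu$th list and the $\mu$th sequences of probes. Then $\sum_\mu z_\mu<N$. The search reads at most $W$ nonvanishing probes, and at most $k\cdot N/k^2+N/k=2N/k$ probes of silent rows. Each query to a witness follows $N/k^2$ zeros in its row, so there are at most $3k^2$ such queries. Thus the search, together with a reading of the $\mu$th list up to its first $1$, costs at most
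\[
\frac{az_\mu}{N}+a\Bigl(\frac2k+\frac{W+1}{N}\Bigr)+\frac{3k^2\max_jb_j}{N'}=\frac{az_\mu}{N}+o(1/M).
\]
For some $\mu$ this is at most $(a+o(1))/M$. So we obtain $M$ trees of this cost whose accepted sets have union $Y$: the $\mu$th tree verifies $x\in X$ using its list, runs its search, and rejects if it runs out of budget. The same applies to $X\cap G$. By (W2), this proves~1).

For~2), the $\mu$th tree first reads the $\mu$th list for $Z_j$ until it finds a witness $w$ containing $x$. It then reads the row of $w$, at cost $a/k=o(1/M)$. If the row is silent, then $x\in G$, and the tree accepts. Otherwise $x\in X$; the tree runs the $\mu$th search and accepts if $x\in G$. It accepts exactly the points of $Z_j\setminus Y$. At such a point the costs of the $M$ trees add up to at most $a+b_j+o(1)$, and we conclude as before.
\end{proof}

Given sets $Y_1,\dots,Y_k$, a \emph{cell} is a set
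\[
\bigcap_{j\in J}Y_j\setminus\bigcup_{i\in J'}Y_i,
\]
where $J,J'\subseteq[k]$ are disjoint and $J\ne\varnothing$. Its \emph{size} is $|J|+|J'|$.

\begin{lemma}\label{lem:cells}
Let $X_1,\dots,X_k$ have weight $w$. For each $j$, let $\mathcal Z_j$ be a finite family of subsets of $X_j$ with given weights. There are sets $Y_i\subseteq X_i$ such that
\begin{enumerate}[label=\arabic*)]
\item $\bigcup_iY_i=\bigcup_iX_i$, and all $Y_i$ and $X_i\setminus Y_i$ have weight $w$;
\item if $Z\in\mathcal Z_j$ has weight $b$ and $J\subseteq[j-1]$, then $Z\setminus\bigcup_{i\in J}Y_i$ has weight $b+|J|w$;
\item every cell of size $s$ has weight $(s+1)w$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Add $X_j$ to $\mathcal Z_j$. We replace $X_1,X_2,\dots$ in turn by $Y_1,Y_2,\dots$, maintaining~2) and the assertion that $Y_j\setminus\bigcup_{i\in J}Y_i$ has weight $(|J|+2)w$, as far as these sets are defined.

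At step $l$, apply Lemma~\ref{lem:shrink} to $X_l$ and all the sets $Z\setminus\bigcup_{i\in J}Y_i$ with $J\subseteq[l-1]$, where either $Z\in\mathcal Z_j$ with $j>l$, or $Z=Y_j$ with $j<l$. Each of these lies in another member of the current family, so the union of the family does not change. Subtracting $Y_l$ adds $w$ to their weights, as required. For $J\subseteq[l-1]$, the set $Y_l\setminus\bigcup_{i\in J}Y_i$ is the intersection of $Y_l$ with $X_l\setminus\bigcup_{i\in J}Y_i$. It has weight $(|J|+2)w$ by Lemma~\ref{lem:meet}. This completes the induction, and~3) follows by another application of Lemma~\ref{lem:meet}.
\end{proof}

\subsection{Dividing an intersection}

Given sets $Y_1,\dots,Y_m$ and $Y'_1,\dots,Y'_m$ with unions $Y$ and $Y'$, put
\begin{equation}\label{eq:U}
U\coloneqq\bigcup_{i\le j}(Y_i\cap Y'_j),\qquad U'\coloneqq\bigcup_{i>j}(Y_i\cap Y'_j).
\end{equation}
Then $U\cup U'=Y\cap Y'$. By the discussion following~\eqref{eq:u}, each of
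\begin{equation}\label{eq:five}
U,\qquad U',\qquad Y\setminus U,\qquad Y'\setminus U,\qquad Y'\setminus U'
\end{equation}
is a disjoint union of cells of size at most $m+1$ in these $2m$ sets.

\begin{lemma}\label{lem:pair}
Let $X$ and $X'$ have weight $1$.
\begin{enumerate}[label=\arabic*)]
\item There are sets $S,S'$ with $S\cup S'=X\cap X'$ such that $S$, $S'$, $X\setminus S$ and $X'\setminus S'$ have weight $1$.
\item There are sets $S,T$ with $S\cup T=X\cap X'$ such that $S$, $T$, $X\setminus S$ and $X'\setminus S$ have weight $1$, and $(X\cap X')\setminus T$ has weight $2$.
\end{enumerate}
\end{lemma}

The point of~2) is that one and the same set $S$ is removed from $X$ and from $X'$.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Fix a large $m$. By (W1) and Lemma~\ref{lem:cells}, we can write $X=W_1\cup\dots\cup W_m$, where $W_j$ has weight $1/m$ and $P_j\coloneqq W_j\setminus\bigcup_{i>j}W_i$ has weight $(m-j+2)/m$. Define $W'_j$ and $P'_j$ for $X'$ in the same way. Apply Lemma~\ref{lem:cells} to the sequence $W_1,\dots,W_m,W'_1,\dots,W'_m$, with the families $\{P_j\}$ and $\{P'_j\}$. This gives sets $Y_i$ and $Y'_i$, from which we form $Y,Y',U,U'$ as above. By (W3), the sets in~\eqref{eq:five} have weight $1+2/m$.

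Put $E=X\setminus Y$ and $E'=X'\setminus Y'$. Since $Y\cup Y'=X\cup X'$, we have $E\subseteq Y'$ and $E'\subseteq Y$. Hence
\[
X\cap X'=(Y\cap Y')\sqcup E\sqcup E'.
\]
Moreover,
\[
E=\bigsqcup_{j=1}^m\Bigl(P_j\setminus\bigcup_{i<j}Y_i\Bigr)\cap(W_j\setminus Y_j).
\]
By Lemmas~\ref{lem:meet} and~\ref{lem:cells} and (W3), the set $E$ has weight $1+2/m$. So does $E'$.

For~1), take $S=U\sqcup E$ and $S'=U'\sqcup E'$. Then $X\setminus S=Y\setminus U$ and $X'\setminus S'=Y'\setminus U'$. For~2), take $S=U$ and $T=U'\sqcup E\sqcup E'$. Then
\[
X\setminus S=(Y\setminus U)\sqcup E,\qquad X'\setminus S=(Y'\setminus U)\sqcup E',\qquad (X\cap X')\setminus T=U\cap(Y'\setminus U').
\]
In both cases the required weights follow, up to $O(1/m)$, from (W3) and Lemma~\ref{lem:meet}. Apply (W2).
\end{proof}

\begin{lemma}\label{lem:split}
Let $X_1,\dots,X_k$ have weight $1$. There are sets $S_1,\dots,S_k$ with $\bigcup_iS_i=\bigcap_iX_i$ such that all $S_i$ and $X_i\setminus S_i$ have weight $1$.
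\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
For $k=1$ take $S_1=X_1$. Let $S^0_1,\dots,S^0_{k-1}$ be suitable sets for $X_1,\dots,X_{k-1}$, and put $R_0=X_k$. For $i=1,\dots,k-1$ in turn, apply part~1) of Lemma~\ref{lem:pair} to $S^0_i$ and $R_{i-1}$. This gives sets with $S_i\cup S'_i=S^0_i\cap R_{i-1}$, and we put $R_i=R_{i-1}\setminus S'_i$. Finally put $S_k=\bigsqcup_{i<k}S'_i$. All the weights are correct by (W3), and each $S_i$ lies in $\bigcap_jX_j$. A point of $\bigcap_jX_j$ belongs to some $S^0_i$. If it is not in $S_k$, then it is in $R_{i-1}$ but not in $S'_i$, so it is in $S_i$.
\end{proof}

\section{The geometric construction}\label{sec:spheres}

In this section $d\ge3$.

\subsection{Colored spheres}

We consider triangulations $\mathcal K$ of the sphere $S^{d-1}$ with vertices colored by $[d]$, such that every facet has one vertex of each color. Two facets are \emph{adjacent in color $i$} if they differ only in their vertices of color $i$. Each facet has exactly one neighbor in each color. The facets will carry signs $\pm1$, with adjacent facets having opposite signs. One facet $o$, of sign $+1$, is distinguished.

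A \emph{realization} of $\mathcal K$ assigns a set $X_v$ of weight $1$ to each vertex $v\notin o$, subject to two conditions. First, the sets of any one color are disjoint. Second, for each $x\ne0$, the vertices $v$ with $x\in X_v$, together with the vertices of $o$ in the remaining colors, form a facet other than $o$. Let $X_q$ be the set of points that give the facet $q$. The sets $X_q$ with $q\ne o$ partition $\{0,1\}^{dn}\setminus\{0\}$.

Alongside a realization we keep an $A$-valued function $f$ of degree $1$ and a \emph{value} $f(q)$ for each facet, such that $f=f(q)$ on $X_q$. A \emph{tile} is a set of weight $d-1$ on which $f$ is constant. If $q$ and $q'$ are adjacent and have no vertex in $o$, then $X_q\cup X_{q'}$ is the intersection of the $d-1$ sets $X_v$ with $v\in q\cap q'$. By Lemma~\ref{lem:meet}, it is a tile if $f(q)=f(q')$.

We use two operations. The first is to add a constant multiple of $\one_{X_v}$ to $f$.

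The second is to \emph{subdivide} a face $\tau=\{v_i:i\in C\}$ disjoint from $o$, where $v_i$ has color $i$. We introduce new vertices $v'_i$ $(i\in C)$. Each facet $q\supseteq\tau$ is replaced by the facets $q_J$ with $\varnothing\ne J\subseteq C$, where $q_J$ has $v'_i$ in place of $v_i$ for $i\in J$. We give $q_J$ the value $f(q)$ and the sign $(-1)^{|J|-1}\sgn(q)$. Geometrically, $\tau$ is replaced by the boundary of a cross-polytope with one facet removed, so the result is again a sphere. To realize it, apply Lemma~\ref{lem:split} to the sets $X_{v_i}$, and assign $S_i$ to $v'_i$ and $X_{v_i}\setminus S_i$ to $v_i$. Then $X_q$ is partitioned into the sets $X_{q_J}$, and the sets of all other facets are unchanged.

We abbreviate $q_{\{i\}}$ and $q_{\{i,j\}}$ to $q_i$ and $q_{ij}$. For $i\in C$, the facet $q_i$ inherits the neighbor of $q$ in color $i$, and facets $q_J,q_{J\triangle\{i\}}$ are adjacent in color $i$. If $q$ and $q'$ are adjacent in a color outside $C$, then so are $q_J$ and $q'_J$.

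\begin{lemma}\label{lem:start}
There is a realized sphere with a facet $\Delta$ of sign $-1$, disjoint from $o$, such that the union of the sets $X_q$ with $q\ne o,\Delta$ is a disjoint union of finitely many sets of weight $d-1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
Divide the coordinates into $dm$ nearly equal blocks. The set where a given block is nonzero has weight $1/m$. Apply Lemma~\ref{lem:cells} to these $dm$ sets, and divide the resulting sets into $d$ groups of $m$, with unions $Y^1,\dots,Y^d$. These unions cover all nonzero points. Form $U$ and $U'$ from the first two groups as in~\eqref{eq:U}.

Apart from the vertices $o_i$ of $o$, take the vertices $Y^1\setminus U$ and $U$ in color $1$, the vertices $Y^2\setminus U'$ and $U'$ in color $2$, and the vertex $Y^i$ in each color $i\ge3$. This realizes the join of $d-2$ copies of $S^0$ with the hexagon
\[
o_1,\quad o_2,\quad Y^1\setminus U,\quad U',\quad U,\quad Y^2\setminus U'.
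\]
The vertex of any one color is determined by adaptively querying at most $m+1$ of the $dm$ sets. Hence, if $q,q'\ne o$ are adjacent, then $X_q\cup X_{q'}$ is a disjoint union of cells of size at most $(d-1)(m+1)$. Letting $m\to\infty$ and using (W2), we may assume that the vertex sets have weight $1$ and that these unions have weight $d-1$.

There are facets of both signs disjoint from $o$; choose $\Delta$ of sign $-1$. The adjacency graph of the facets is the Cartesian product of a $6$-cycle with a cube, so it has a Hamiltonian cycle. Deleting $o$ and $\Delta$ from this cycle leaves paths with even numbers of vertices. Hence the remaining facets can be partitioned into adjacent pairs.
\end{proof}

\subsection{Junctions}

A \emph{junction} is a sequence of four facets $\sigma,q,q',\sigma'$, all disjoint from $o$, such that consecutive facets are adjacent in three different colors and
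\[
f(\sigma)=f(\sigma'),\qquad f(q)=f(q').
\]
The next lemma lets us cancel two facets that are not adjacent.

\begin{lemma}\label{lem:junction}
For every junction there is a function $g$ of degree $1$, vanishing outside $X_q\cup X_{q'}$, such that $X_\sigma\cup X_q\cup X_{q'}\cup X_{\sigma'}$ is a disjoint union of finitely many tiles for $f+g$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:junction}]
Denote the sets of the common vertices of $q$ and $q'$ by $X,X',R_1,\dots,R_{d-3}$, where $X$ belongs to the vertex missing from $\sigma$, and $X'$ to the vertex missing from $\sigma'$. Let $V$ and $V'$ be the sets of the remaining vertices of $q$ and $q'$. Put $R=\bigcap_iR_i$, omitting empty intersections when $d=3$. Then
\[
D\coloneqq X_q\cup X_{q'}=X\cap X'\cap R,\qquad
X_\sigma\cup X_q=X'\cap V\cap R,\qquad
X_{q'}\cup X_{\sigma'}=X\cap V'\cap R.
\]

Take $S$ and $T$ from part~2) of Lemma~\ref{lem:pair}. Apply Lemma~\ref{lem:split} to $T,R_1,\dots,R_{d-3}$. This gives sets $T_0,T_1,\dots,T_{d-3}$ with union $T\cap R\subseteq D$. Put
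\[
g\coloneqq\bigl(f(\sigma)-f(q)\bigr)\one_{T_0},\qquad R'\coloneqq\bigcap_{i\ge1}(R_i\setminus T_i),\qquad O\coloneqq(D\setminus S)\cap R'.
\]
A point of $O$ lies in $T\cap R$ and in no $T_i$ with $i\ge1$. Hence $O\subseteq T_0$, and $f+g=f(\sigma)$ on $O$. The sets $S$ and $T_i$ lie in $X\cap X'$, so they miss $X_\sigma$ and $X_{\sigma'}$. Therefore
\[
(X'\setminus S)\cap V\cap R'=X_\sigma\cup(X_q\cap O),\qquad
(X\setminus S)\cap V'\cap R'=X_{\sigma'}\cup(X_{q'}\cap O).
\]
The left sides are intersections of $d-1$ sets of weight $1$. So these two sets are tiles.

It remains to tile $D\setminus O$. The set $D\setminus T=((X\cap X')\setminus T)\cap R$ is a tile. The set $D\cap T$ is partitioned by the intersections of one set from each of the $d-1$ pairs
\[
\{S,X\setminus S\},\qquad\{T_0,T\setminus T_0\},\qquad\{T_i,R_i\setminus T_i\}\quad(1\le i\le d-3).
\]
Each such intersection is a tile, and $O$ is a union of some of them. We take the others.
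\end{proof}

\section{Proof of Theorem~\ref{thm:reach}}\label{sec:proof}

\subsection{The cases $d=1$ and $d=2$}

For $d=1$, use $f(x)=z+(\alpha-z)x$ with $\alpha\in L$.

Let $d=2$. The elements of $L$ are $2$-reachable, by constant functions. Let $\alpha,\alpha'\in L$, suppose that $\beta$ is $2$-reachable, and put $\gamma=\alpha+\alpha'-\beta$. Let $X$ and $X'$ be the sets where the first and the last $n$ coordinates, respectively, are not all zero. The function
\[
\gamma+(\alpha-\gamma)\one_X+(\alpha'-\gamma)\one_{X'}
\]
has degree $1$. It equals $\gamma$ at the origin and $\beta$ on $X\cap X'$, and it has values in $L$ elsewhere. By Lemmas~\ref{lem:meet} and~\ref{lem:insert}, $\gamma$ is $2$-reachable. Applying this twice shows that the set of $2$-reachable elements is invariant under translation by $L-L$. It therefore contains every $\sum c_\alpha\alpha$ with $\sum c_\alpha=1$, and every $2$-interpolated element has this form.

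From now on $d\ge3$. Since $L$ is $(d-1)$-complete, induction shows that every element of $A$ is $(d-1)$-reachable. By Lemma~\ref{lem:insert}, it is enough to find a function $f$ of degree $1$ with $f(0)=z$, together with finitely many disjoint tiles that cover all the nonzero points where $f\notin L$.

Start with the sphere of Lemma~\ref{lem:start} and the constant function $f=z$. The nonzero points outside $X_\Delta$ are already tiled. All later changes take place inside $\Delta$, and its boundary is never subdivided. Facets inside $\Delta$ are called \emph{inner}. An inner facet is \emph{bad} if its value is not in $L$.

\subsection{Balancing the values}

Consider the element
\[
\kappa\coloneqq\sum_{q\text{ inner}}\sgn(q)\,t^{f(q)}\in\Z[A],
\]
which initially equals $-t^z$. Subdivide an inner facet $q$ of value $\beta$, and add $\sum_ia_i\one_{X_{v'_i}}$ to $f$, where $v'_1,\dots,v'_d$ are the new vertices. This changes $\kappa$ by
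\begin{equation}\label{eq:change}
-\sgn(q)\,t^\beta\prod_{i=1}^d(1-t^{a_i}).
\end{equation}
If $a_2=\dots=a_d=0$, then $\kappa$ does not change, and we create facets of both signs with the arbitrary value $\beta+a_1$. Consequently, we can add to $\kappa$ any expression~\eqref{eq:change} with either sign and any $\beta$. These expressions span $I^d$. Since $z$ is $d$-interpolated, we can arrange that $\kappa=-\sum_{\alpha\in L}c_\alpha t^\alpha$.

The bad facets can now be divided into pairs with equal values and opposite signs. Call them \emph{terminals}. If there are none, we are done. Otherwise we maintain a matching of inner facets such that:
\begin{itemize}
\item matched facets are adjacent and have equal values;
\item terminals are unmatched, and every other bad facet is matched.
\end{itemize}
Initially the matching is empty. It can be updated when a face with color set $C$ is subdivided. Let $q$ contain this face. If $q$ is matched to $q'$ in a color outside $C$, match each $q_J$ to $q'_J$. If $q$ is matched in a color $g\in C$, let $q_g$ take its place, and match the other facets $q_J$ in color $g$. If $q$ is a terminal, do the same with any chosen $g\in C$.

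\subsection{Disjoint paths}

\begin{lemma}\label{lem:paths}
After further subdivisions, the pairs of terminals are joined by pairwise disjoint paths of adjacent inner facets.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Subdivide each terminal, and mark the new vertex of the facet that replaces it. The marked vertices are distinct and lie in the interior of $\Delta$. Whenever we subdivide an edge of a terminal below, we choose $g$ so that the terminal keeps its marked vertex.

Let $\mathcal K'$ be the sphere formed by the inner facets and one outer copy of $\Delta$. We keep a family of disjoint subcomplexes, called \emph{pieces}. Initially they are the outer simplex and the individual marked vertices. Let $W$ be the set of all vertices of pieces. We subdivide every edge that has both ends in $W$ and does not belong to a piece. The subcomplex induced on $W$ is then the disjoint union of the pieces.

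Suppose that every piece is the outer simplex, a vertex or a path. Take a pair of terminals that has not yet been treated, and let $W'$ be $W$ without their two marked vertices. The subcomplex induced on $W'$ has contractible components. Since $d\ge3$, Alexander duality shows that its complement in $\mathcal K'$ is connected. This complement deformation retracts onto the subcomplex induced on the vertices outside $W'$; see \cite[\S\S70--71]{munkres} for both facts. Hence the two marked vertices are joined by a path that avoids $W'$. Make this path a piece in place of the two vertices, enlarge $W$, and subdivide edges as before. Repeat this for every pair.

At the end, consider the facets that contain a vertex of one of the paths. They are inner, and they include the corresponding two terminals. They are connected under adjacency, because the star of each vertex is, and the stars of consecutive vertices share a facet. No edge joins two different pieces, so different paths give disjoint families of facets. Choose a path of facets in each family.
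\end{proof}

\subsection{From paths to junctions}

The ends of each path of facets have opposite signs, so the path has an odd number of steps. Number its steps $1,2,3,\dots$, and call a step \emph{matched} if its two facets are matched to each other. We make three rounds of changes. Each change subdivides only facets of one path, so the paths remain disjoint.

In the first two rounds we consider a step from $p$ to $q$, of color $b$, whose preceding and following steps have colors $i$ and $k$. Put $j=k$ if $k\ne i$, and otherwise choose any $j\notin\{i,b\}$. We subdivide the face $p\cap q$, whose color set is $[d]\setminus\{b\}$.

\smallskip
\emph{Round 1: every odd step becomes unmatched.} The first and last steps are unmatched already. Suppose that the odd step from $p$ to $q$ is matched. After subdividing, match $p_i$ to $p_{ij}$ and $q_i$ to $q_{ij}$, and match $p_J$ to $q_J$ for all other $J$. Replace $p,q$ in the path by $p_i,q_i$ if $k=i$, and by $p_i,q_i,q_{ik},q_k$ if $k\ne i$. The new odd steps are unmatched.

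\smallskip
\emph{Round 2: every even step becomes matched, with steps of different colors on its two sides.} Suppose that the even step from $p$ to $q$ lacks this property. After subdividing, replace $p,q$ in the path by
\[
p_i,\quad p_{ij},\quad q_{ij},\quad q_k,
\]
and match $p_i$ to $p_{ij}$ and $q_{ij}$ to $q_k$. These two even steps have the required property, and the odd steps are still unmatched.

We must complete the matching. If $p$ and $q$ were matched to each other, then $k=i$, and we match the remaining facets $p_J$ to $q_J$. Otherwise we treat $p$ and $q$ separately. If $p$ was unmatched, it was not bad, and there is nothing to do. If it was matched in color $g$, then $g\notin\{i,b\}$. Let $p_g$ take its place, and match the remaining $p_J$ in color $j$ when $i\in J$, and in color $g$ when $i\notin J$. Treat $q$ in the same way, with $k$ in place of $i$ and the color of the step from $q_{ij}$ to $q_k$ in place of $j$.

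\smallskip
\emph{Round 3: the paths are cut.} Let $\beta$ be the value at the ends of a path. Consider each even step, from $p$ to $q$ and of color $b$, and let $k$ be the color of the following step. Subdivide the facet $q$, and add $(\beta-f(q))\one_{X_{v'_k}}$ to $f$. The path now passes through
\[
p,\quad q_b,\quad q_{bk},\quad q_k.
\]
The first two of these facets have equal values, and the last two have value $\beta$. Match the other facets $q_J$ in color $b$; matched facets again have equal values.

Cut the path between $q_{bk}$ and $q_k$, for each of its former even steps. It falls into junctions, followed by one adjacent pair of value $\beta$.

\smallskip
Every bad facet now belongs to one of a family of disjoint junctions and adjacent pairs of equal value. Each pair gives a tile. Applying Lemma~\ref{lem:junction} to each junction changes $f$ only inside that junction and tiles it. The resulting function has degree $1$ and equals $z$ at the origin. At every nonzero point outside the tiles, its value is in $L$. This proves Theorem~\ref{thm:reach}.\qed

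\section{Proofs of the corollaries}\label{sec:cor}

By~\eqref{eq:interp}, a set $L\subseteq\Z$ is $u$-complete if and only if the vectors
\[
\Bigl(\tbinom\alpha0,\dots,\tbinom\alpha{u-1}\Bigr)\qquad(\alpha\in L)
\]
span $\Z^u$. Equivalently, they span $\F_\ell^u$ for every prime $\ell$. In particular, $\{\alpha_1,\dots,\alpha_k\}$ is $(k-1)$-complete if
\begin{equation}\label{eq:criterion}
\begin{gathered}
\alpha_i\equiv i\pmod{(k!)^2}\text{ for all $i$, and}\\
\text{the $\alpha_i$ occupy at least $k-1$ classes modulo each prime $\ell>k$.}
\end{gathered}
\end{equation}
Indeed, for $\ell\le k$ the vectors are congruent to those of $k$ consecutive integers. For $\ell>k$ we use the Vandermonde determinant.

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
Note that $p>k$. Choose distinct integers $\alpha_1,\dots,\alpha_k$ in turn, so that $\alpha_i\equiv i\pmod{(k!)^2}$ and $\alpha_i$ reduces to the $i$th element of $L$ modulo $p$. We also require that $\alpha_i$ avoid all earlier residues modulo each prime $\ell>k$ that divides a difference of two earlier terms. The Chinese remainder theorem allows this. Modulo each $\ell>k$ there is then at most one coincidence, so~\eqref{eq:criterion} holds.

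The number $V=\prod_{i<j}|\alpha_j-\alpha_i|$ is prime to $p$. Choose $z\equiv0\pmod p$ with $z\equiv\alpha_1\pmod V$. The Lagrange coefficients $\prod_{j\ne i}(z-\alpha_j)/(\alpha_i-\alpha_j)$ are integers, so $z$ is $k$-interpolated. The set $L'=\{\alpha_i-z:i\in[k]\}$ reduces to $L$, and it has $d(L')=k$ and $u(L')\ge k-1$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
We may choose $\alpha_1,\dots,\alpha_k$ independently from $[X]$, since they are distinct with probability tending to $1$. Their residues modulo any fixed integer are asymptotically uniform. For a prime $\ell\le X$, each residue has probability at most $2/\ell$. Distinct elements have distinct residues modulo any prime $\ell>X$.

\smallskip
1) A prime $k<\ell\le X$ violates~\eqref{eq:criterion} with probability $O_k(\ell^{-2})$, and for fixed $\ell$ the limiting probability $\delta_\ell$ is less than $1$. For every $y$, the lower limit of the probability of~\eqref{eq:criterion} is therefore at least
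\[
(k!)^{-2k}\prod_{k<\ell\le y}(1-\delta_\ell)-O_k(1/y).
\]
This is positive for large $y$.

If $d(L)=k$, then $\prod_{j\ne1}\alpha_j/(\alpha_j-\alpha_1)$ is an integer. This fails if some prime $\ell$ divides $\alpha_2-\alpha_1$ and none of the $\alpha_j$. These events are asymptotically independent, with limiting probabilities $\ell^{-1}(1-1/\ell)^{k-1}$, whose sum diverges. So the probability that $d(L)=k$ tends to $0$. Hence $u(L)=d(L)=k-1$ with probability bounded away from $0$, and Theorem~\ref{thm:main} applies.

\smallskip
2) There are $\Omega(k/\log^2k)$ primes $\ell$ between $3k/(2\log k)$ and $2k/\log k$. Each divides no element of $L$ with limiting probability at least $k^{-2/3-o(1)}$, and these events are asymptotically independent. With high probability one of them occurs. The polynomial $(1-x^{\ell-1})/\ell$ is then integral on $L$ but not at $0$. Thus $d(L)<\ell$, and~\eqref{eq:upper} gives the upper bound.

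For the lower bound, it suffices to show that $L$ is $u$-complete with high probability, where $u=\lfloor k/(12\log k)\rfloor$. For a prime $\ell$, let $q$ be the largest power of $\ell$ less than $u$, and put $v=\lceil u/q\rceil$. Then $2\le v\le\ell$. We claim that the vectors above span $\F_\ell^u$ if every class modulo $q$ contains elements of $L$ from $v$ different classes modulo $\ell q$. By Lucas' theorem,
\[
\binom{\alpha}{j_0+qj_1}\equiv\binom{\alpha\bmod q}{j_0}\binom{\lfloor\alpha/q\rfloor}{j_1}\pmod\ell\qquad(0\le j_0<q,\ 0\le j_1<v).
\]
On each class modulo $q$, a combination of these functions is a polynomial in $\lfloor\alpha/q\rfloor$ of degree less than $v$. If it vanishes on $L$, it therefore vanishes for all $\alpha\ge0$, and it is trivial. This proves the claim.

Let $\ell\le k^2$. Put $h=\ell-v+1$ and $\mu=\min\{h,v-1\}\ge1$. A given class modulo $q$ violates the condition only if $L$ misses $h$ of its $\ell$ subclasses. Since $q<u/(v-1)$ and $h(v-1)/\ell\ge\mu/2$, the limiting probability of this is at most
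\[
\binom\ell h\exp\Bigl(-\frac{hk}{\ell q}\Bigr)\le\ell^\mu\exp\Bigl(-\frac{\mu k}{2u}\Bigr)\le\ell k^{-6}.
\]
Summing over the $q\le k$ classes and over $\ell\le k^2$ gives at most $1/k$.

If $k^2<\ell\le X$, then $q=1$. The condition fails only if at least $k/2$ of the $\alpha_i$ repeat an earlier residue, which has probability at most $2^k(2k/\ell)^{k/2}$. The sum of these bounds over $\ell>k^2$ tends to $0$ as $k\to\infty$.
\end{proof}

\appendix
\section{The polynomial upper bound}\label{sec:upper}

For completeness we prove~\eqref{eq:upper}. This is the separating polynomial argument of Babai, Frankl, Kutin and \v Stefankovi\v c~\cite{BFKS}, written for matrices.

\begin{prop}\label{prop:upper}
Let $L\subseteq\Z\setminus\{0\}$ be finite and nonempty, and put $d=d(L)$. Every $n\times n$ $L$-matrix $\M$ of rational rank $r$ satisfies $n\le\binom{r+d}{d}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
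Since $0$ is not $(d+1)$-interpolated, the vector $(1,0,\dots,0)$ lies outside the lattice generated by the vectors $(1,\alpha,\dots,\alpha^d)$ with $\alpha\in L$. Some rational linear form is therefore integral on this lattice but not at that vector. In other words, there is $P\in\Q[x]$ of degree at most $d$ with $P(L)\subseteq\Z$ and $P(0)\notin\Z$.

Let $p$ divide the denominator of $P(0)$. In the determinant of $(P(\M_{ij}))_{i,j}$, the diagonal term has smaller $p$-adic valuation than every other term. So this matrix has rank $n$. On the other hand, its columns lie in the span of the coordinatewise products of at most $d$ vectors from a basis of the column space of $\M$. There are $\binom{r+d}{d}$ such products.
\end{proof}

\end{document}
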